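# The Hamiltonian problem for the elliptic spin Ruijsenaars–Schneider system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalykh and Fairon proved that the trigonometric spin Ruijsenaars–Schneider system of $n$ particles with $d$ spin components is Hamiltonian on its $2nd$-dimensional phase space. We treat the elliptic system of Krichever and Zabrodin, with no added inhomogeneities. For all $n,d$ we give an explicit Poisson bracket modulo spin rotations and prove Liouville integrability. On the full phase space, if the coupling is not a half-period, we prove that an invariant symplectic form in a natural class exists if and only if $d=1$ or $n\le2$.

## 1. Introduction

Fix a lattice $\Lambda$, the curve $E=\mathbb C/\Lambda$, and $\gamma\notin\Lambda$. Put $V(x)=\zeta(x)-\zeta(x+\gamma)$ and $q_{ij}=q_i-q_j$. A point of the phase space $\mathcal P$, of dimension $2nd$, consists of

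- positions $q\in\mathbb C^n$ with $q_{ij},\,q_{ij}+\gamma\notin\Lambda$ for $i\ne j$;
- an $n\times d$ matrix $A$ whose rows $a_i$ each have sum $1$;
- a $d\times n$ matrix $B$ with columns $b_i$.

Put $f=AB$ and $H=\operatorname{tr}f$. The system of Krichever and Zabrodin [KZ], as normalised in [CF, (1.1)], is the vector field $v$ given by
$$\dot q_i=f_{ii},\qquad \dot A=M_0A,\qquad \dot B=-BM_0. \tag{1}$$
Here $(M_0)_{ik}=V(q_{ik})f_{ik}$ for $i\ne k$, and the rows of $M_0$ have sum zero.

### Previous results

Arutyunov and Frolov [AF] found a Hamiltonian formulation on $\mathcal P$ in the rational case. Chalykh and Fairon [CF] did so in the trigonometric case; see also [AO].

In the elliptic case, Krichever [K] gave an implicit two-form on a reduced space. Soloviev [S] computed it for $n=2$, on the four-dimensional leaves where the zeros of the determinant of the Lax matrix are fixed.

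The strongest results are due to Arutyunov and Hardi [AH] and to Arutyunov, Hardi and Polvara [AHP]. They construct a Poisson bracket for a *deformation* of (1) with $d-1$ extra dynamical variables, called inhomogeneities. In [AH], Liouville integrability is checked for $n,d\le3$. In the limit that recovers (1), their spin brackets are singular and the limiting bracket of the $f_{ij}$ violates the Jacobi identity. The problem for (1) itself therefore remained open.

### Results

Put
$$r=\min(n,d),\qquad m=nr-\tfrac12r(r-1),\qquad g=m-r+1.$$
Let $\mathcal P_{\rm red}$ be the space of pairs $(q,f)$ with $\operatorname{rank}f=r$ and all $f_{ij}\neq0$, modulo conjugation of $f$ by diagonal matrices. Generically it is the quotient of $\mathcal P$ by the spin rotations $\mathrm{GL}_d$. Its dimension is $m+g$. The Lax matrix is
$$L_{ij}(z)=f_{ij}\Phi(z,q_{ij}+\gamma),\qquad \Phi(z,x)=\frac{\sigma(z+x)}{\sigma(z)\sigma(x)}.$$
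Write $\zeta_{ij}=\zeta(q_{ij})$ for $i\ne j$, and $\zeta_{ii}=0$.

**Theorem 1.** *For all $n,d$, the formulas $\{q_i,q_j\}=0$, $\{q_i,f_{jk}\}=\delta_{ik}f_{jk}$ and*
$$\{f_{ij},f_{kl}\}=\big(\zeta_{ik}+\zeta_{jl}+\zeta(q_{kj}+\gamma)-\zeta(q_{il}+\gamma)\big)f_{il}f_{kj} \tag{2}$$
*define a Poisson bracket on $\mathcal P_{\rm red}$, for which $H$ generates the flow (1). The bracket has generic rank $2g$. The spectral invariants of $L(z)$ give $m$ independent functions in involution, so the system is Liouville integrable.*

Formula (2) is the expression considered in [AF, AH], with the terms tangent to diagonal conjugation removed. With $\coth$ in place of $\zeta$, it is twice the bracket induced by [CF]. Some Poisson structure on the quotient is to be expected from the theory of spectral sheaves [HM, P]. What is new is that this explicit elliptic bracket satisfies the Jacobi identity and is integrable for all $n,d$.

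Call a tensor on $\mathcal P$ *admissible* if its components are

- rational in the spins, with coefficients meromorphic in $q\in\mathbb C^n$, and
- unchanged when all $q_i$ are shifted by the same period.

This allows arbitrary meromorphic functions of the differences $q_{ij}$, periodic or not. Some global condition is necessary, because any vector field is Hamiltonian near a point where it does not vanish. "Symplectic" will mean closed and generically nondegenerate.

**Theorem 2.**

(a) *Suppose that $d=1$, or $n=1$, or $n=2$ and $2\gamma\notin\Lambda$. Then $\mathcal P$ has an explicit admissible symplectic form $\omega$ with $\iota_v\omega=dH$.*

(b) *Suppose that $n\ge3$ and $d\ge2$. Then every admissible bivector field preserved by $v$ has corank at least $m-2\ge3$. With $f_0$ the traceless part of $f$, the nonconstant function $(\operatorname{tr}f_0^3)^2/(\operatorname{tr}f_0^2)^3$ is always a Casimir. In particular, $v$ is not Hamiltonian for any admissible symplectic form and any Hamiltonian.*

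Part (b) does not assume the Jacobi identity or any ansatz for the bracket. It shows that the failure observed in [AH, AHP] cannot be repaired by another admissible symplectic structure on $\mathcal P$. Part (a) is new for $n=2$, $d\ge2$. The only case left undecided is $n=2$, $d\ge2$ with $\gamma$ a half-period.

The obstruction in (b) is a semi-abelian version of the cubic condition of Donagi and Markman [DM]. We show that it cannot be met, using Green's $K_{p,1}$ theorem.

## 2. The bracket modulo spin rotations

A *gauge term* is an expression $(u_i-u_j)f_{ij}$, where $u$ may depend on any other indices present. It vanishes when contracted with $\partial h/\partial f_{ij}$ for a function $h$ invariant under diagonal conjugation.

By (2), $\{q_i,H\}=f_{ii}$, and $\{f,H\}=[M_0,f]$ up to gauge terms. The Hamiltonian vector field of each coordinate has the form $\delta f=Uf+fU'$, so it is tangent to the loci of fixed rank.

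### The Jacobi identity

The derivation $\{q_i,\cdot\}$ rescales a column of $f$ and preserves the bracket. So it suffices to show that the Jacobiator of $f_{i_1j_1},f_{i_2j_2},f_{i_3j_3}$ is a sum of gauge terms.

Put $\phi_{ab}=f_{i_aj_b}$. Introduce six points $y_a=q_{i_a}$ and $y_{a'}=q_{j_a}-\gamma$, for $a=1,2,3$. For labels $s,t$, let $\delta^{st}=1$ if $y_s=y_t$ identically, and $\delta^{st}=0$ otherwise. Put $\zeta^{st}=\zeta(y_s-y_t)$ and $\wp^{st}=\wp(y_s-y_t)$, both read as $0$ if $\delta^{st}=1$. Then (2) becomes
$$\{\phi_{ab},\phi_{cd}\}=[a\,c\,b'd']\,\phi_{ad}\phi_{cb},\qquad [s\,t\,u\,w]=\zeta^{st}+\zeta^{tu}+\zeta^{uw}+\zeta^{ws}.$$

In the term $\phi_{12}\phi_{21}\phi_{33}\,\partial[1\,2\,1'2']/\partial q_{j_3}$, we may replace $\delta_{i_aj_3}$ by $\delta_{i_ai_3}$ at the cost of a gauge term. The Jacobiator is then $c\,\phi_{12}\phi_{23}\phi_{31}$ minus the same expression with labels $1,2$ (and $1',2'$) exchanged, where
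$$c=\sum_{\rm cyc}\Big([1\,2\,1'2'][2\,3\,1'3']+\delta^{12}(\wp^{13}-\wp^{13'})+\delta^{1'2'}(\wp^{1'3}-\wp^{1'3'})\Big).$$
Put $Y(s,t,u)=\zeta^{st}\zeta^{tu}+\zeta^{tu}\zeta^{us}+\zeta^{us}\zeta^{st}$. Expanding, and using only antisymmetry, gives
$$\sum_{\rm cyc}[1\,2\,1'2'][2\,3\,1'3']=Y(1,2,3)-Y(1',2',3')+\sum_{\rm cyc}\big(Y(1',2',3)-Y(1,2,3')\big).$$
Recall that $(\zeta(x)+\zeta(y)+\zeta(z))^2=\wp(x)+\wp(y)+\wp(z)$ when $x+y+z=0$. Allowing for coinciding points, this reads
$$Y(s,t,u)=-\sum_{{\rm cyc}(s,t,u)}\Big(\tfrac12\big((\zeta^{st})^2-\wp^{st}\big)+\delta^{st}\wp^{su}\Big).$$
On substitution, the terms without $\delta$ cancel in pairs, and the terms with $\delta$ cancel those in $c$. Hence $c=0$.

### Involutivity

For four independent positions we have
$$\begin{aligned}&\Phi(z-w,q_{ik})\Phi(z,q_{kj}+\gamma)\Phi(w,q_{il}+\gamma)-\Phi(z-w,q_{lj})\Phi(z,q_{il}+\gamma)\Phi(w,q_{kj}+\gamma)\\&\quad=\big(\zeta_{ik}+\zeta_{jl}+\zeta(q_{kj}+\gamma)-\zeta(q_{il}+\gamma)\big)\Phi(z,q_{ij}+\gamma)\Phi(w,q_{kl}+\gamma).\end{aligned}$$
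Indeed, the pole at $z=w$ cancels, the multipliers in $z$ and $w$ agree, and so do the coefficients of $1/(zw)$. For $i=k$ or $j=l$, take the constant Laurent coefficient in $q_{ik}$ or $q_{lj}$.

Put $\rho_{ik}=\Phi(z-w,q_{ik})$ for $i\ne k$ and $\rho_{ii}=\zeta(z-w)$. These are the entries of Felder's $r$-matrix [F]. Put also $L'_{ij}(z)=f_{ij}\,\partial_x\Phi(z,q_{ij}+\gamma)$. The identity gives
$$\begin{aligned}\{L_{ij}(z),L_{kl}(w)\}={}&\rho_{ik}L_{kj}(z)L_{il}(w)-\rho_{lj}L_{il}(z)L_{kj}(w)\\&+(\delta_{il}-\delta_{ik})L'_{ij}(z)L_{kl}(w)+(\delta_{ik}-\delta_{jk})L_{ij}(z)L'_{kl}(w).\end{aligned}$$
Contracting with $(L(w)^{s-1})_{lk}$, we obtain
$$\{L(z),\tfrac1s\operatorname{tr}L(w)^s\}=[M^{(s)},L(z)],\qquad M^{(s)}_{ik}=\rho_{ik}(L(w)^s)_{ik}+\delta_{ik}(L'(w)L(w)^{s-1})_{ii}. \tag{3}$$
So the spectral invariants commute.

On a Poisson manifold of dimension $m+g$, the existence of $m$ independent commuting functions forces the rank to be at most $2g$. It remains to prove independence, and that the rank is at least $2g$.

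If $r=1$ or $n=2$, then $g=n$, and the brackets among the $q_i,f_{jj}$ already have rank $2n$. For $r=1$, independence is that of Ruijsenaars' integrals [R]. For $n=r=2$, the spectral invariants are $\operatorname{tr}f$, $\det f$ and $f_{12}f_{21}/(\wp(q_{12})-\wp(\gamma))$, which are independent. The other cases are treated in Section 5.

## 3. Proof of Theorem 2(a)

For $d=1$, use Theorem 1. For $n=1$, take $\omega=dq\wedge dH/H+d(b\cdot da/H)$.

Let $n=2$. Put
$$x=q_{12},\quad w=\wp(x)-\wp(\gamma),\quad u=f_{11}-f_{22},\quad s=f_{12}f_{21},\quad \ell=\log(f_{12}/f_{21}),$$
$$c=\frac{s}{wH^2},\qquad \Delta=\frac{u^2+4s}{H^2},\qquad \alpha=u\,d\ell-4\operatorname{tr}(B\,dA).$$
Define the closed admissible form
$$\omega=d(q_1+q_2)\wedge\frac{dH}H+d\Big[\big(2\wp'(\gamma)c-\zeta(\gamma)\Delta\big)\,d(q_1+q_2)+\wp'(\gamma)\frac{u\,dx}{Hw}+\frac\alpha H\Big]. \tag{4}$$

Let $V_\pm=V(x)\pm V(-x)$ and $\mu_i=-(M_0)_{ii}$. The addition theorem gives $V_-=-w'/w$ and $V_+=\wp'(\gamma)/w-2\zeta(\gamma)$. From (1),
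$$\dot x=u,\qquad \dot u=2V_-s,\qquad \dot s=-V_-us,\qquad \dot\ell=2(\mu_2-\mu_1)-V_+u.$$
Thus $H,c,\Delta$ are conserved. Since $\iota_v\,d\operatorname{tr}(B\,dA)=-\operatorname{tr}(M_0\,df)$, we find
$$\iota_vd\alpha=V_+(u\,du+2\,ds)-2(\mu_1+\mu_2)\,dH,\qquad \alpha(v)=-V_+(u^2+4s)+2(\mu_1+\mu_2)H.$$
Applying $\iota_vd$ to the three terms in the square brackets of (4) gives, respectively,
$$H\big(\zeta(\gamma)\,d\Delta-2\wp'(\gamma)\,dc\big),\qquad \wp'(\gamma)H\Big(2\,dc-\frac{d\Delta}{2w}\Big),\qquad \tfrac12HV_+\,d\Delta.$$
These sum to zero. Hence $\iota_v\omega=dH$.

Locally, $\omega=d\big(p\,d(q_1+q_2)+(u/H)\,d\chi+\sum_i\sum_{\beta<d}y_i^\beta\,da_i^\beta\big)$, where
$$p=2\wp'(\gamma)c-\zeta(\gamma)\Delta-\log H,\qquad \chi=\ell+\wp'(\gamma)\int\frac{dx}{w},\qquad y_i^\beta=-\frac{4(b_i^\beta-b_i^d)}H.$$
The functions $a,y,u/H$ determine $B/H$, and hence $\ell$. Then $\chi$ determines $x$ locally, because $\wp'(\gamma)\ne0$. Finally $p$ determines $H$. So these $4d$ functions are Darboux coordinates at a general point. ∎

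## 4. Spectral curves

**From now on, $n\ge3$ and $r\ge2$.**

Let $o=0$ and $p=-\gamma$ in $E$. The matrix $\mathsf L=L/\Phi(z,\gamma)$ has only a simple pole at $p$, and $\mathsf L(o)=f$ has rank at most $r$. Therefore
$$F=\det(\lambda-\mathsf L(z))=\sum_{j=0}^nc_j(z)\lambda^{n-j},\qquad c_j\in S_j:=H^0\big(E,\mathcal O(jp-(j-r)_+o)\big).$$
For $j\ge1$ we have $\dim S_j=\min(j,r)$, and for $j\ge2$ the system $S_j$ has no base points. The polynomials of this shape with $c_0=1$ form an affine space $\mathcal B$ of dimension $m$.

Let $X$ be the ruled surface compactifying $\mathcal O_E(p)$, blown up at $(z,\lambda)=(o,0)$ if $r<n$. Let $X^\circ$ be the complement of the section at infinity. Each $F\in\mathcal B$ defines a complete curve in $X^\circ$.

**Lemma 3.** *The linear system $\bigoplus_{j=0}^nS_j\lambda^{n-j}$ defines a morphism $X\to\mathbb P^m$ that is birational onto its image. On $X^\circ$ its differential is nonzero everywhere, and injective outside a finite set.*

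*Proof.* Where $z\ne p$ and $\lambda\ne0$, the functions $\lambda^{-1}$, $S_2\lambda^{-2}$, $S_3\lambda^{-3}$ give an embedding, since $S_2+S_3=H^0(\mathcal O(3p))$. Over $p$, away from the zero section, $\lambda^{-1}$ and $\wp(z-p)\lambda^{-2}$ are local coordinates.

Along the zero section, off the exceptional curve, $S_n$ gives a nonconstant morphism and $S_{n-1}\lambda$ detects the normal direction.

Near the exceptional curve put $\lambda=zy$ and divide by $z^{n-r}$. The system restricts to all polynomials in $y$ of degree at most $n-r$, so it embeds that curve. The element $\lambda^{n-r+1}$ becomes $zy^{n-r+1}$, which detects the normal direction for $y\ne0,\infty$. ∎

By Bertini's theorem, a general $F$ defines a smooth connected curve $C$. The projection $\pi:C\to E$ has degree $n$, and
$$\pi^*o=P+O,\qquad \operatorname{div}\lambda=Q+O-\pi^*p.$$
Here $P=P_1+\dots+P_r$, and the values $\kappa_\alpha=\lambda(P_\alpha)$ are distinct and nonzero. The divisor $O$ has $n-r$ points, at which $\lambda/z$ takes distinct values. The divisor $Q$ has $r$ points, lying over the zeros $z_1,\dots,z_r\ne o$ of $c_n$. The divisors $P,O,Q,\pi^*p$ are reduced, and disjoint from each other and from $R=\operatorname{div}(dz)$.

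Write $[G]=G\,dz/F_\lambda$. The divisor of $[1]$ is $(n-1)\pi^*p-(n-r-1)O$, so $C$ has genus $g\ge4$. It follows, by checking poles and counting dimensions, that
$$W:=H^0(K)=\Big\{\Big[\sum_{j=0}^{n-1}s_j\lambda^{n-1-j}\Big]:s_j\in S_j\Big\}.$$
Put
$$W_P=H^0(K+P),\qquad W_Q=H^0(K+Q),\qquad Z=H^0(K-Q).$$
Both $W_P$ and $W_Q$ have dimension $m$. Put $D=Q+O$ if $n=r+1$, and $D=Q$ otherwise.

**Lemma 4.** *For general $F$ the following hold.*

(a) *$C$ is not hyperelliptic.*

(b) *$P$ imposes independent conditions on $W$, so $h^0(P)=1$. If $r=2$, then $h^0(P+x)=1$ for every $x\in C$.*

(c) *The divisor of common zeros of $Z$ is $D$. If $n=3$ then $\dim Z=2$, and otherwise $Z$ maps $C$ birationally. The space $H^0(\mathcal O(D))$ is $\mathbb C$ if $r\le n-2$, and $\langle1,\lambda^{-1}\rangle$ otherwise.*

(d) *Let $\psi\in H^0(K+P+D)$ vanish on $R$. Its residues at the $P_\alpha$ vanish if $r<n$, and are proportional to $(\kappa_\alpha^{-1})_\alpha$ if $r=n$.*

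*Proof.* (a) Write $\wp_p=\wp(z-p)$ and $F=F_0(\lambda,\wp_p)+\wp_p'F_1(\lambda,\wp_p)$. For general $c_3$, the polynomial $F_1$ is nonzero, of degree less than $n$ in $\lambda$. Hence $\lambda$ and $\wp_p$ generate $\mathbb C(C)$. So $[\lambda^{n-1}]$, $[\lambda^{n-2}]$, $[\wp_p\lambda^{n-3}]$ define a birational map.

(b) For the first claim, evaluate $[\lambda^{n-1-j}]$, $0\le j<r$, on $P$ and use the Vandermonde determinant.

For $r=2$ we must show that $|K-P|$ has no base points. The differential $[(F-c_n)/\lambda]=-[c_n/\lambda]$ has divisor $(n-2)P+\big(\pi^*(z_1+z_2)-Q\big)$. The differential $[(\wp_p-\wp(\gamma))\lambda^{n-3}]$ vanishes on $P$, but nowhere on the second summand. This settles $n=3$. For $n\ge4$, use also $[s_3\lambda^{n-4}]$, where $s_3\in S_3$ has a simple zero at $o$.

(c) An element of $S_{n-1}$ vanishing at every $z_\alpha$ is a section of $\mathcal O(o-p)$ if $r<n$, and of a bundle of degree $-1$ if $r=n$. It is therefore zero, so $Z=\{s_{n-1}=0\}$. This gives $\dim Z=g-\min(r,n-1)$. For $n\ge4$, birationality follows as in (a).

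The element $[\lambda^{n-1}]$ vanishes only on $Q+O$. The least orders of vanishing in $Z$ are $1$ on $Q$ and $(r-n+2)_+$ on $O$, attained by $[s_{n-2}\lambda]$. So the common divisor is $D$, and Riemann–Roch gives $h^0(D)$.

(d) For $\eta\in Z$, the residue theorem applied to $\psi\eta/dz$ gives $\sum_\alpha(\operatorname{Res}_{P_\alpha}\psi)(\eta/dz)(P_\alpha)=0$. Take $\eta=[\lambda^{n-1-j}]$ with $0\le j<\min(r,n-1)$. These equations are independent. For $r=n$, Lagrange interpolation shows that $(\kappa_\alpha^{-1})$ solves them. ∎

Let $k=\lambda\Phi(z,\gamma)$ be the eigenvalue of $L$. Near $P$ we always use the branch near $z=0$. The differential $\varpi=d\log k$ is single-valued. Its only poles are simple, with residue $1$ on $Q$ and $-1$ on $P$. It has no zero on $R$, because $d\lambda\ne0$ there.

We identify $T_F\mathcal B$ with $W_Q$ by
$$\delta F\longmapsto\beta=\frac{\delta\lambda}{\lambda}\,dz=-[\delta F/\lambda], \tag{5}$$
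where variations are taken at fixed $z$. This map is injective, and hence bijective.

## 5. Linearisation

This section is a bundle version of the spectral transform of [KZ].

The generalised Jacobian of $(C,P)$ is
$$\mathcal G=W_P^*/\Gamma,\qquad \Gamma=H_1(C\setminus P,\mathbb Z).$$
It is an extension of $\operatorname{Jac}C$ by $(\mathbb C^*)^{r-1}$. Define $\nu\in W_P^*$ by $\nu(\xi)=\sum_P\operatorname{Res}k\xi$.

Let $\mathcal S$ parametrise a general $F$, an ordering of $P$, and mutually orthogonal rank-one idempotents $\varepsilon_1,\dots,\varepsilon_r\in\operatorname{Mat}_d$. Shrinking $\mathcal S$, let $u_\alpha$ be the vector in $\operatorname{im}\varepsilon_\alpha$ with coordinate sum $1$.

Let $\mathcal X\to\mathcal S$ parametrise line bundles $\mathcal N$ of degree $g-1$ on $C$ with nonzero vectors $\psi_\alpha\in\mathcal N_{P_\alpha}$, up to isomorphism. Its fibres are $\mathcal G$-torsors, and
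$$\dim\mathcal X=2m+(2dr-r^2-r)=2nd.$$

**Proposition 5.** *There is a dominant, generically finite rational map $\mathcal X\dashrightarrow\mathcal P/(\Lambda^n\rtimes\mathfrak S_n)$, compatible with $F$. Under it, $v$ corresponds to the translation field $\nu$ along the fibres.*

*Proof.* Write $\zeta(z+\tau)=\zeta(z)+\eta_\tau$ for $\tau\in\Lambda$. Let $\mathcal E_q$ be the sum of the degree-zero line bundles on $E$ with multipliers $e^{\eta_\tau q_i}$.

For general $\mathcal N$, the bundle $\pi_*\mathcal N$ has no cohomology, so it is semistable of degree zero. The duals of its Jordan–Hölder factors form the pullback of the theta divisor $\Theta$ under $\mathcal M\mapsto\mathcal N\otimes\pi^*\mathcal M$, $\mathcal M\in\operatorname{Pic}^0E$. By transversality of a general translate, they are distinct.

No two of them differ by $\gamma$. Indeed, $\pi^*(p-o)\sim Q-P$ is nontrivial by Lemma 4(b). So $\Theta$ meets its translate by this class in codimension two, and a general translate of a curve misses the intersection.

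Hence $\pi_*\mathcal N\cong\mathcal E_q$ for an allowed $q$. The $(i,j)$ entry of multiplication by $\lambda$ is a section of a bundle of degree one, so it is a multiple of $\Phi(z,q_{ij}+\gamma)/\Phi(z,\gamma)$. Thus $\lambda$ acts as $\mathsf L$ for some matrix $f$. This matrix is diagonalisable of rank $r$, and $f\psi_\alpha=\kappa_\alpha\psi_\alpha$. Define $A$ and $B$ by
$$Au_\alpha=\psi_\alpha,\qquad A\Big(1-\sum\varepsilon_\alpha\Big)=0,\qquad B\psi_\alpha=\kappa_\alpha u_\alpha,\qquad B(\ker f)=0.$$
Then $AB=f$ and $BA=\sum\kappa_\alpha\varepsilon_\alpha$.

No row of $f$ vanishes, since $c_n\ne0$. So for general data the row sums of $A$ are nonzero, and a unique rescaling of the summands of $\mathcal E_q$ makes them $1$. This defines the map. The original data are recovered from $(q,A,B)$ up to the ordering of $P$. So the map is generically finite, and it is dominant because the dimensions agree.

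For the flow, put $M_{ij}=f_{ij}\Phi(z,q_{ij})$ for $i\ne j$, and $M_{ii}=f_{ii}(\zeta(z)+\zeta(\gamma))+(M_0)_{ii}$. The identity
$$\Phi(z,x)\Phi(z,y)=\Phi(z,x+y)\big(\zeta(z)+\zeta(x)+\zeta(y)-\zeta(z+x+y)\big)$$
gives the Lax equation $\dot L=[M,L]$ of [KZ]. So $F$ is conserved, and $BA$ is conserved by (1). Moreover, with $T=\operatorname{diag}(e^{\eta_\tau q_i})$,
$$M(z+\tau)=TM(z)T^{-1}+\dot TT^{-1},\qquad M-L=M_0+O(z).$$

Solve $\dot U=MU$ and $\dot U_0=(M-L)U_0$ with initial value $1$. Then $U$ identifies $\mathcal E_{q(0)}$ with $\mathcal E_{q(t)}$ away from $o$, and $U_0$ does so near $o$. Both intertwine the Lax matrices. At $z=0$, the matrix $U_0$ carries $A(0)$ to $A(t)$. Finally, $U=U_0\exp(tL|_{t=0})$.

So $(\mathcal N,\psi)$ evolves by regluing with $e^{tk}$ around $P$; the points of $O$ do not contribute, since $k$ is holomorphic there. Under Serre duality $H^1(\mathcal O(-P))=W_P^*$, with the appropriate sign, this is translation by $t\nu$. ∎

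**End of the proof of Theorem 1.** Proposition 5 shows that the $m$ coefficients of $F$ are independent.

Apply the regluing argument to the flow (3). Here $\dot q_i=(L(w)^s)_{ii}$, and the only polar part of $M^{(s)}$ is that of $L(z)^s/(z-w)$. So $\mathcal N$ moves with velocity
$$\eta\longmapsto\sum_{x\in\pi^{-1}(w)}k(x)^s(\eta/dz)(x),\qquad \eta\in W.$$
As $s$ and $w$ vary, these functionals span $W^*$, by the Vandermonde determinant. Thus the Hamiltonian fields of the commuting spectral invariants span at least $g$ dimensions, and the rank is at least $2g$. ∎

## 6. The obstruction

### Variation of periods

A *relation* at $F$ is a pair $(t,c)\in\mathbb C\times(\Gamma\otimes\mathbb C)$ such that $t\nu(\xi)=\oint_c\xi$ for all $\xi\in W_P$. It defines a bilinear form
$$N(\beta,\xi)=\partial_\beta\Big(t\nu(\xi)-\oint_c\xi\Big),\qquad \beta\in W_Q,\ \xi\in W_P.$$
Here $t$ and $c$ are held constant. The result does not depend on how $\xi$ is extended to nearby curves.

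**Lemma 6.** *Let $\Omega$ be a differential, holomorphic off $P$, with $\Omega-t\,dk$ holomorphic at $P$. Then there is a relation $(t,c)$ for which*
$$N(\beta,\xi)=t\sum_P\operatorname{Res}\frac{k\beta\xi}{dz}+\sum_R\operatorname{Res}\frac{\beta\xi\,\Omega}{\varpi\,dz}. \tag{6}$$

Such an $\Omega$ exists for every $t$, because $dk$ has no residues.

*Proof.* Cut $C$ into a polygon along cycles avoiding $P$ and $R$, and let $I$ be a primitive of $\Omega$. By Riemann's reciprocity law, $\sum\operatorname{Res}I\psi$ is a fixed combination of the periods of $\psi$. Subtract loops around the $P_\alpha$ to account for the values $(I-tk)(P_\alpha)$. This gives a cycle $c$ with
$$\oint_c\psi=t\sum_P\operatorname{Res}k\psi+\sum_R\operatorname{Res}I\psi$$
for every $\psi$ with at most simple poles on $P$, arbitrary poles on $R$, and no other poles.

Taking $\psi=\xi$ shows that $(t,c)$ is a relation. Taking $\psi=\delta\xi$, the variation at fixed $z$, gives
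$$N(\beta,\xi)=t\sum_P\operatorname{Res}(\delta k)\xi-\sum_R\operatorname{Res}I\,\delta\xi.$$
By (5), $\delta k=k\beta/dz$. Near $R$, use $\lambda$ as a coordinate and write $\xi=dh$. Modulo holomorphic functions,
$$\delta h\equiv\frac{dh}{d\lambda}\,\delta\lambda\equiv\frac{\xi\beta}{\varpi\,dz}.$$
Integration by parts gives (6). ∎

On $H^0(K|_R)$, which has dimension $2g-2$, the pairing $\langle\eta,\eta'\rangle=\sum_R\operatorname{Res}(\eta\eta'/dz)$ is nondegenerate. The subspace $W|_R$ has dimension $g-1$ and is isotropic by the residue theorem. Hence
$$(W|_R)^\perp=W|_R. \tag{7}$$

### Koszul cohomology

We use the following case of Green's $K_{p,1}$ theorem [G, Theorem 3.c.1].

> Let a base-point-free line bundle $\mathcal M$, with $U=H^0(\mathcal M)$ of dimension $e\ge4$, map a curve of positive genus birationally onto $C'\subset\mathbb P^{e-1}$. Then $K_{e-2,1}=0$. Also $K_{e-3,1}=0$, unless $\deg C'\le e$ or $C'$ lies on a surface of minimal degree.

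Let $\theta\in U^*\otimes U$ be the identity element. Identifying $\bigwedge^{e-a}U$ with $\bigwedge^aU^*$, the vanishing of $K_{e-a,1}$ says:

$(\mathrm K_a)$ If $\chi\in\bigwedge^aU^*\otimes U$ and $\chi\wedge\theta=0$ in $\bigwedge^{a+1}U^*\otimes H^0(\mathcal M^2)$, then $\chi=c\wedge\theta$ for some $c\in\bigwedge^{a-1}U^*$.

Property $(\mathrm K_2)$ is trivial when $\dim U=2$. By Lemma 4, it therefore holds for $W$, for $W_P$, and for $Z=H^0(K-D)$.

**Lemma 7.** *Property $(\mathrm K_3)$ holds for $W_P$.*

*Proof.* The degree $2g-2+r$ exceeds $m$. A surface of minimal degree is the Veronese surface or a rational normal scroll, possibly a cone.

The Veronese surface requires $m=6$, that is, $n=r=3$. The curve then has degree $9$, whereas curves on the Veronese surface have even degree.

On a scroll, the rulings cut out a base-point-free pencil. Its general member $D'$ imposes at most two conditions on $W_P$, and hence on $W$. So $h^0(D')\ge\deg D'-1$, and Clifford's theorem with Lemma 4(a) gives $\deg D'=3$. Then
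$$m-2\le h^0(K+P-D')=m-3+h^0(D'-P).$$
Thus $D'\sim P$, or $r=2$ and $D'\sim P+x$. Both contradict Lemma 4(b). ∎

**Lemma 8.** *Let $(U,D')$ be $(W,0)$ or $(Z,D)$. If $h\in H^0(\mathcal O_R)$ satisfies $hU|_R\subset W|_R$, then $h$ is the restriction of an element of $H^0(\mathcal O(D'))$.*

*Proof.* Choose a linear map $S:U\to W$ with $S\eta=h\eta$ on $R$. Then $S\wedge\theta=dz\cdot\chi$, where $\chi\in\bigwedge^2U^*\otimes U$ and $\chi\wedge\theta=0$. By $(\mathrm K_2)$, $\chi=\ell\wedge\theta$. So $(S-\ell\,dz)\wedge\theta=0$, which means that $S-\ell\,dz$ is multiplication by a rational function $u$. Since $uU\subset W$, the poles of $u$ are bounded by the common divisor $D'$ of $U$. Since $U$ has no common zero on $R$, we get $u|_R=h$. ∎

### The symmetry condition

**Proposition 9.** *For general $F$ the following hold.*

(a) *Let $T:W_P\to W_Q$ be linear, with $N(T\xi,\xi')$ symmetric in $\xi,\xi'$ for every relation. Then the image of $T$ lies in $\langle dz,\lambda^{-1}dz\rangle$.*

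(b) *If $N(\beta,\cdot)=0$ for every relation, then $\beta=0$.*

(c) *If $N(\cdot,\xi)=0$ for every relation with $t=0$, then $\operatorname{Res}_{P_\alpha}\xi=c+c'/\kappa_\alpha$ for constants $c,c'$, with $c'=0$ if $r<n$.*

*Proof.* (a) Apply (6) with $t=0$ and all $\Omega\in W$. By (7),
$$T\wedge\theta=\varpi\,a+dz\,b,\qquad a\in\textstyle\bigwedge^2W_P^*\otimes W,\quad b\in\bigwedge^2W_P^*\otimes H^0(K+P+Q).$$
Wedging with $\theta$ shows that $a\wedge\theta$ vanishes on $R$. So $a\wedge\theta=dz\,\chi$, where $\chi\in\bigwedge^3W_P^*\otimes W_P$ and $\chi\wedge\theta=0$. By Lemma 7, $\chi=c\wedge\theta$.

Replace $(a,b)$ by $(a-c\,dz,\ b+c\varpi)$. Now $a\wedge\theta=0$, so $a=\ell\wedge\theta$ for some $\ell\in W_P^*$, by $(\mathrm K_2)$.

The values of $a$ have no residues, so
$$\ell(\xi)\operatorname{Res}_{P_\alpha}\xi'=\ell(\xi')\operatorname{Res}_{P_\alpha}\xi.$$
The residue vectors of elements of $W_P$ fill the hyperplane of sum zero in $\mathbb C^r$. Hence $\ell|_W=0$, and $\ell=0$ if $r\ge3$.

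On $R$ we have $(T-\varpi\ell)\wedge\theta=0$. So there is $h\in H^0(\mathcal O_R)$ with $T\xi=\ell(\xi)\varpi+h\xi$ on $R$. For $\xi\in W$ and $\eta\in Z$, the residue theorem gives $\langle h\eta,\xi\rangle=\langle T\xi,\eta\rangle=0$. By (7) and Lemmas 8 and 4(c), $h$ is the restriction of a function
$$u=u_0+u_1/\lambda,\qquad\text{with }u_1=0\text{ if }r\le n-2.$$
Lemma 4(d) now applies to $\psi_\xi=T\xi-\ell(\xi)\varpi-u\xi$, whose residues are
$$\operatorname{Res}_{P_\alpha}\psi_\xi=\ell(\xi)-u(P_\alpha)\operatorname{Res}_{P_\alpha}\xi. \tag{8}$$
We claim that $u=0$ and $\ell=0$.

*Case $r\ge3$.* We know that $\ell=0$. Take $\xi$ with poles exactly at $P_1$ and $P_2$. Then (8) vanishes for $\alpha=3$, and hence for all $\alpha$ by Lemma 4(d). So $u(P_1)=u(P_2)=0$, and $u=0$ because $\kappa_1\ne\kappa_2$.

*Case $r=2$.* All the residues (8) vanish, so $u(P_1)=-u(P_2)$. It suffices to prove $u_1=0$, since then $u=0$, and $\ell=0$ by (8). Only $n=3$ needs an argument.

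In that case $O$ is a single point, and $\psi_\xi/dz\in H^0(\mathcal O(D))$. Write $\psi_\xi=(\ell_0(\xi)+\ell_1(\xi)/\lambda)\,dz$. Let $e_1,e_2,e_3\in W^*$ evaluate $\xi/dz$ at $P_1,P_2,O$. They are independent, since $[1],[\lambda],[\lambda^2]\in W$. Regularity of $T\xi$ at $O$ gives $\ell_1=-u_1e_3$ on $W$.

On $W$ we have $T\wedge\theta=dz\,(\ell_0+\ell_1/\lambda)\wedge\theta$. So the symmetry of (6) with $t=1$ gives
$$\ell_0\wedge(\kappa_1e_1+\kappa_2e_2)-u_1\,e_3\wedge(e_1+e_2)=0.$$
Wedging with $\kappa_1e_1+\kappa_2e_2$ gives $u_1(\kappa_1-\kappa_2)=0$. This proves the claim.

So $T\xi$ vanishes on $R$. Therefore $T\xi/dz\in H^0(\mathcal O(Q))\subset\langle1,\lambda^{-1}\rangle$.

(b) Apply (a) to a map with image $\mathbb C\beta$. This gives $\beta=u\,dz$ with $u\in\langle1,\lambda^{-1}\rangle$. For $t=1$ and $\xi\in W$, formula (6) reads $\sum_\alpha\kappa_\alpha u(P_\alpha)(\xi/dz)(P_\alpha)=0$. By Lemma 4(b), $u$ vanishes on $P$. So $u=0$.

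(c) Take $\beta,\Omega\in W$ in (6). By (7), multiplication by $\xi/\varpi$ preserves $W|_R$. By Lemma 8, $\xi+c\varpi$ vanishes on $R$ for some constant $c$. Now apply Lemma 4(d). ∎

## 7. Density of the flow

"Very general" means outside a countable union of proper analytic subsets, locally in $\mathcal B$.

**Lemma 10.** *For very general $F$, the Prym variety of $C\to E$ is simple.*

*Proof.* We use Lefschetz's monodromy argument; see [V, Chapters 2–3].

By Lemma 3, the locus of singular curves in $\mathcal B$ agrees, outside codimension two, with the dual variety of the image of $X$. This variety is irreducible. If it is a hypersurface, then by biduality its general point gives a curve with a single node. Since $\mathcal B$ is simply connected, the monodromy on $H^1(C,\mathbb Q)$ is generated by the transvections in a single orbit of vanishing cycles.

The universal curve over the whole linear system is a projective bundle over $X$. By the invariant cycle theorem [D, 4.1.1], monodromy-invariant classes come from this total space. They therefore form $\pi^*H^1(E)$. So the vanishing cycles span the orthogonal complement, which is $H^1$ of the Prym variety.

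Join two vanishing cycles if their intersection number is nonzero. Each transvection preserves the components of this graph, and the monodromy group acts transitively on its vertices. So the graph is connected.

A subspace invariant under a finite-index subgroup contains every vanishing cycle that is not orthogonal to it. Hence a nonzero such subspace of the Prym cohomology is the whole of it. An abelian subvariety of a very general fibre spreads out over a generically finite cover of $\mathcal B$, and so gives such a subspace. ∎

**Proposition 11.** *For very general $F$:*

(a) *every entire function on $W_P^*$ that is periodic under a finite-index subgroup of $\Gamma$ is constant;*

(b) *the subgroup $\exp(\mathbb C\nu)$ is Zariski dense in $\mathcal G$.*

*Proof.* We first show that no nonzero $\xi\in W_P$ has all its periods in $2\pi i\mathbb Q$. Suppose this fails for very general $F$. By countability, one fixed nonzero cohomology class is then represented by such a $\xi$ on an open set of $F$. Its periods are constant there, so Proposition 9(c) applies.

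The residues $c+c'/\kappa_\alpha$ are rational. If $r=n\ge3$, choose $F$ with $(\kappa_1^{-1}-\kappa_2^{-1})/(\kappa_1^{-1}-\kappa_3^{-1})$ irrational, which forces $c'=0$. So in every case the residues are equal, and hence zero. But a holomorphic differential with imaginary periods is zero, a contradiction. In particular, $\mathcal G$ has no nontrivial character.

(a) Expand the function in a Fourier series along the span of the loops around $P$. Along that span, each term $h$ transforms like $e^\xi$ for some $\xi\in W_P$ with rational residues. Choose $\xi$ to have imaginary periods. Then $|he^{-\xi}|$ descends to a compact torus, so $he^{-\xi}$ is constant. If $h\ne0$, the periods of $\xi$ lie in $2\pi i\mathbb Q$. Hence $\xi=0$.

(b) The Prym variety is simple of dimension $g-1\ge3$. So it and $\pi^*E$ are the only nonzero proper abelian subvarieties of $\operatorname{Jac}C$.

The vector $\nu|_W$ is not tangent to the Prym variety, since $\nu(dz)=\sum\kappa_\alpha\ne0$. It is not tangent to $\pi^*E$ either: by Lagrange interpolation, $[\lambda^{n-2}]$ has trace zero on $E$, while $\nu([\lambda^{n-2}])=1$.

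So the Zariski closure $\mathcal G'$ of $\exp(\mathbb C\nu)$ maps onto $\operatorname{Jac}C$. Then $\mathcal G/\mathcal G'$ is an algebraic torus. It is trivial, because $\mathcal G$ has no nontrivial character. ∎

## 8. Proof of Theorem 2(b)

Let $\Pi$ be an admissible bivector field preserved by $v$. In this section $\{\ ,\ \}$ denotes its bracket.

### Step 1. The bivector is algebraic

Fix $\tau\in\Lambda$ and put $x=q_{12}-\tau$. Let $\iota$ exchange the spins of particles $1$ and $2$, and send $(q_1,q_2)$ to $(q_2+\tau,q_1-\tau)$. This involution preserves $v$. Write
$$a_1=a+xa',\qquad a_2=a-xa',\qquad b_1=b'+b/x,\qquad b_2=b'-b/x.$$
The functions $x^2,\ q_1+q_2,\ a,a',b,b'$, together with the variables of the other particles, are coordinates on the quotient by $\iota$.

With $s=a\cdot b$, equations (1) give
$$\dot x=\frac{2s}x+O(1),\qquad \dot a_{1,2}=\pm\frac{2sa'}x+O(1),\qquad \dot b_{1,2}=\mp\frac{2sb}{x^3}+O(x^{-2}).$$
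The sum $\dot b_1+\dot b_2$ and the derivatives of the variables of the other particles are $O(x^{-1})$. The double poles cancel in the derivatives of $a'=(a_1-a_2)/(2x)$ and $b=x(b_1-b_2)/2$.

So the derivative of each quotient coordinate has at most a simple pole at $x=0$. It is even in $x$, and hence holomorphic in $x^2$. Moreover, $v(x^2)=4s$ on $x=0$.

Near a point with $x=0$ and $s\ne0$, the quotient therefore has flow-box coordinates $(t,y)$, with $v=\partial_t$ and with $t=0$ defining the divisor $x^2=0$. In the frame $\partial_t,\partial_y$, the components of $\Pi$ are meromorphic functions of $(\sqrt t,y)$ killed by $v$. They depend only on $y$. Hence $\Pi$ is $\iota$-invariant.

The same holds for every pair of particles and every $\tau$. Composing these involutions shows that $\Pi$ is invariant under all shifts in $\Lambda^n$ with sum zero. By admissibility it is then invariant under $(n\Lambda)^n$. So it is rational on the product of $(\mathbb C/n\Lambda)^n$ with the spin space. By Proposition 5, it defines a finitely-valued algebraic bivector field on $\mathcal X$, preserved by $\nu$.

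### Step 2. Removing the singularities

Let $\Sigma\subsetneq\mathcal X$ be a closed algebraic subset outside which all branches of $\Pi$ are holomorphic. The points whose whole orbit lies in $\Sigma$ form an algebraic set, cut out by the equations of $\Sigma$ and their derivatives along $\nu$. By Proposition 11(b), this set misses the very general fibre. Its image in $\mathcal S$ is constructible, so it misses some ball $\mathcal U$.

Every orbit over $\mathcal U$ meets $\Sigma$ at a discrete set of complex times, and the flow carries branches to branches. Transport by the flow therefore extends all branches holomorphically across $\Sigma$ over $\mathcal U$.

Choose a section of $\mathcal X$ over $\mathcal U$, and a frame $\xi_1,\dots,\xi_m$ of $W_P$ depending only on $F$. The universal cover of $\mathcal X|_{\mathcal U}$ is then $\mathcal U\times\mathbb C^m$, with fibre coordinates $\varphi_a$. A cycle $c\in\Gamma$ acts by $\varphi_a\mapsto\varphi_a+\oint_c\xi_a$, and $v(\varphi_a)=\nu(\xi_a)$. Any branch of $\Pi$ is holomorphic on this cover, and invariant under a finite-index subgroup $\Gamma_0\subset\Gamma$.

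### Step 3. Applying the obstruction

By Proposition 11(a) and continuity, a $\Gamma_0$-periodic holomorphic function on $\mathcal U\times\mathbb C^m$ is independent of $\varphi$.

More generally, suppose that the increments $h[c]=h(\varphi+c)-h(\varphi)$, $c\in\Gamma_0$, are independent of $\varphi$. Then the derivatives $\partial h/\partial\varphi_a$ are periodic, so $h$ is affine in $\varphi$. Extending $h[c]$ linearly in $c$, we get
$$t\,v(h)=h[c]\qquad\text{for every relation }(t,c). \tag{9}$$

Let $y$ be a holomorphic function on $\mathcal U$. Its brackets with functions of $F$ are periodic, so they are independent of $\varphi$. At each point of $\mathcal U$ they define a vector $\beta\in T_F\mathcal B=W_Q$. For $h=\{y,\varphi_a\}$, invariance of $\Pi$ gives
$$h[c]=\partial_\beta\oint_c\xi_a,\qquad v(h)=\partial_\beta\,\nu(\xi_a).$$
By (9), $N(\beta,\cdot)=0$ for every relation. Proposition 9(b) gives $\beta=0$. So functions of $F$ commute with all functions on $\mathcal U$.

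Consequently, for a function $y$ of $F$, the bracket $\{y,\varphi_a\}$ is periodic. We may therefore define $T:W_P\to W_Q$, at each point of $\mathcal U$, by
$$\{y,\varphi_a\}=\partial_{T\xi_a}y.$$
For $h=\{\varphi_a,\varphi_b\}$, invariance gives
$$h[c]=\partial_{T\xi_b}\oint_c\xi_a-\partial_{T\xi_a}\oint_c\xi_b,\qquad v(h)=\partial_{T\xi_b}\nu(\xi_a)-\partial_{T\xi_a}\nu(\xi_b).$$
By (9), $N(T\xi_b,\xi_a)=N(T\xi_a,\xi_b)$ for every relation. By Proposition 9(a), the image of $T$ lies in $\langle dz,\lambda^{-1}dz\rangle$.

By (5), these two directions are the variations $\delta\lambda=\lambda$ and $\delta\lambda=1$; the second is tangent to $\mathcal B$ only if $r=n$. A function of $F$ that is constant in these directions commutes with every coordinate, so it is a Casimir. This gives corank at least $m-2$.

Finally, $(\operatorname{tr}f_0^3)^2/(\operatorname{tr}f_0^2)^3$ is a function of the roots of $F(o,\lambda)$ that is unchanged by scaling and shifting them. It is nonconstant because $n\ge3$ and $r\ge2$. Both conclusions hold on an open subset of $\mathcal P$, and hence everywhere by analytic continuation. ∎
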